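\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\calP{\mathcal{P}}
\def\step{\mathrm{step}}
\def\own{\mathrm{own}}
\def\inte{\mathrm{int}}
\def\dist{\mathrm{dist}}

\title{Feedback Vertex Sets in Outerstring Graphs:\\ A Tight Quasi-Polynomial Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.4in}
\begin{abstract}
An outerstring graph is the intersection graph of curves in a disk, each having an endpoint on the boundary of the disk. Given such curves, a maximum-weight independent set can be found in polynomial time. For the feedback vertex set problem, the best known algorithms were subexponential and no hardness result was known. We show that the complexity of this problem is quasi-polynomial. Given a representation of size $N$ with $n$ weighted curves, we compute a minimum-weight feedback vertex set in $n^{O(\log n)}N^{O(1)}$ time. We also prove that, under the Exponential Time Hypothesis, no algorithm runs in $(n+N)^{o(\log n)}$ time, even for unit weights. For finding an induced forest with $k$ vertices, the optimal exponent is $\Theta(\log k)$. The same method finds a longest induced path of an outerstring graph in time polynomial in the size of the representation.
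\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{feedback vertex set} of a graph is a set of vertices that meets every cycle. Its complement is an \emph{induced forest}. Thus, when vertices carry weights, finding a feedback vertex set of minimum weight is the same as finding an induced forest of maximum weight.

The problem is NP-hard in general~\cite{Karp}. On restricted graph classes it has tended to behave like the independent set problem. Both are solvable in polynomial time on circle graphs~\cite{Gavril}, on classes with polynomially many minimal separators~\cite{FTV}, and on graphs given with a decomposition of bounded mim-width~\cite{JKT}. Gartland and Lokshtanov conjectured that both are also polynomial on every class that excludes a planar graph as an induced minor~\cite{Gartland}. Bonnet and Chang~\cite{BC} recently disproved this by NP-hardness reductions, so these classes now have to be examined individually.

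Among them, \emph{outerstring graphs} are a basic geometric example. They are the intersection graphs of curves, called \emph{strings}, that lie in a disk and each have an endpoint on its boundary. They include circle graphs, chordal graphs, cocomparability graphs, and the intersection graphs of disks in convex position. Keil, Mitchell, Pradhan, and Vatshelle~\cite{KMPV} showed that, given the strings, a maximum-weight independent set can be computed in polynomial time. For feedback vertex sets, An, Oh, and Xue~\cite{AOX} gave a $2^{O(\sqrt{\ell}\log^2\ell)}n^{O(1)}$-time algorithm, where $\ell$ is the size of the feedback vertex set. To our knowledge, it has remained open whether the problem is polynomial-time solvable or NP-hard on this class.

\subsection{Our result}

We show that, under standard assumptions, it is neither. Given a representation of size $N$ with $n$ weighted strings, we compute a minimum-weight feedback vertex set in $n^{O(\log n)}N^{O(1)}$ time (Theorem~\ref{thm:upper}). Hence the problem is not NP-hard unless every problem in NP can be solved in quasi-polynomial time. On the other hand, an $(n+N)^{o(\log n)}$-time algorithm would contradict the Exponential Time Hypothesis (ETH), even for unit weights (Theorem~\ref{thm:lower}). In particular, the two problems part ways on outerstring graphs.

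The algorithm builds on the method of Tkachenko and Wang~\cite{TW} for independent sets of disks in convex position. They run a dynamic program over the Voronoi diagram of the unknown solution. A Voronoi vertex splits a pocket of the instance into two smaller pockets. Each pocket is named by a constant number of solution disks, because its boundary can reach the convex hull through these disks without meeting any other disk of the solution. This last property fails for induced forests: a solution string may be crossed by arbitrarily many other solution strings on its way to the boundary. We proceed in three stages.

\begin{enumerate}
\item We first treat the \emph{layered case}, in which the solution splits into $h$ independent layers and each string has at most $\Delta$ neighbors in higher layers. We break ties in the Voronoi diagram in favor of lower layers. Every point then has a route to the boundary that is named by $h$ strings and meets at most $h(\Delta+1)$ solution strings. These routes delimit the pockets of our dynamic program (Section~\ref{sec:layered}).

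\item Every forest with $k$ vertices has such layers with $h=O(\log k)$ and $\Delta=2$. This solves the general case, and it finds an induced forest with $k$ vertices in $n^{O(\log k)}N^{O(1)}$ time (Section~\ref{sec:general}).

\item Finally, we prove that the logarithm cannot be avoided. We draw a binomial tree with strings so that the places where two strings almost touch form a graph with a clique minor of logarithmic order. We then use these places to enforce arbitrary constraints (Section~\ref{sec:lower}).
\end{enumerate}

As an application, we find a maximum-weight induced forest, or induced tree, of maximum degree at most $\Delta$ in $n^{O(\Delta)}N^{O(1)}$ time. This exponent is also optimal. The case $\Delta=2$ gives a polynomial-time algorithm for the \emph{longest induced path problem} (Section~\ref{sec:path}).

Like the algorithm of~\cite{KMPV}, and unlike that of~\cite{AOX}, our algorithms need the strings as input. Some outerstring graphs have only representations of exponential size~\cite{BBD}, and we do not know whether $n^{O(\log n)}$ time is achievable when only the graph is given. The lower bounds hold in both input models.

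\subsection{Related work}

The closest work is that of An, Oh, and Xue~\cite{AOX}. They prove that outerstring graphs of arboricity $\alpha$ have treewidth $O(\alpha\log n)$, and deduce that the feedback vertex set problem is polynomial when the \emph{input graph} excludes a fixed biclique. In our setting the input may be dense, and only the solution is sparse. Their proof shows that a sparse family of strings can be escaped with logarithmically many crossings. Lemmas~\ref{lem:tree} and~\ref{lem:layers} below are a version of this fact in which the escape routes also have short descriptions, so that they can be enumerated without knowing the solution. They also construct sparse outerstring graphs of treewidth $\Omega(\log n)$. The skeleton of our reduction is a graph of the same kind, related to the layered wheels of Sintiari and Trotignon~\cite{ST}.

For every class excluding an induced minor, Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ} recently obtained a $2^{\widetilde O(\ell^{2/3})}n^{O(1)}$-time algorithm and a quasi-polynomial-time approximation scheme for the feedback vertex set problem. Bose et al.~\cite{Bose} studied the fine-grained complexity of independent sets in outerstring graphs.

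Voronoi diagrams of connected objects in a planar graph were used to enumerate separators by Marx and Pilipczuk~\cite{MP}, and later by Pilipczuk, van Leeuwen, and Wiese~\cite{PLW}. In their packing problems the solution objects are pairwise disjoint. Cutting a triangulation along the fundamental cycles of a spanning tree goes back to Lipton and Tarjan~\cite{LT}.

\section{Preliminaries}
\label{sec:pre}

We use the usual combinatorial description of strings. A \emph{representation} consists of a simple plane graph $\calP$ with $N$ vertices and a family of $n\ge2$ \emph{strings}. Each string $v$ is a set $X_v\subseteq V(\calP)$ that induces a connected subgraph and contains a designated vertex $a_v$ on the outer face, called its \emph{anchor}. The outerstring graph $G$ has the strings as vertices, and $u$ is adjacent to $v$ if $X_u\cap X_v\neq\emptyset$.

The arrangement of polygonal curves with $s$ segments in total gives a representation with $N=O(s^2)$. Conversely, walking around a spanning tree of each $X_v$ in a straight-line drawing gives polygonal curves of polynomial complexity. So the two descriptions are interchangeable for our purposes.

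Each string $v$ has a weight $w(v)\ge0$, and $w(S)$ is the total weight of a set $S$ of strings. We say that $v$ \emph{meets} a set $U\subseteq V(\calP)$ if $X_v\cap U\ne\emptyset$, and that $v$ \emph{lies in} $U$ if $X_v\subseteq U$. For disjoint sets $I$ and $B$ of strings, $G[I;B]$ denotes the graph on $I\cup B$ formed by the edges of $G[I\cup B]$ that have at least one end in $I$.

For the algorithms, we add an auxiliary vertex $o$ in the outer face and join it to all anchors. It belongs to no string. We then add edges until $\calP$ is a simple triangulation, which we may assume has at least four vertices. This does not change $G$. The graph $\calP-o$ is connected, and we let $\dist(x,v)$ be the number of edges on a shortest path from $x$ to $X_v$ in $\calP-o$.

For each string $v$, fix a spanning tree of $\calP[X_v]$ rooted at $a_v$. For each vertex $x\neq o$, fix a neighbor $\step_v(x)$ of $x$ as follows.
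\begin{itemize}
\item If $x\notin X_v$, it is a neighbor $y\ne o$ with $\dist(y,v)=\dist(x,v)-1$.
\item If $x\in X_v\setminus\{a_v\}$, it is the parent of $x$ in the spanning tree.
\item If $x=a_v$, it is $o$.
\end{itemize}
Thus repeated application of $\step_v$ leads from any vertex to $X_v$, then inside $X_v$ to the anchor, and then to $o$.

A cycle $C$ of $\calP$ divides the faces into two sets, called its \emph{sides}. For a set $R$ of faces, $\inte(R)$ is the set of vertices all of whose incident faces are in $R$. If $R$ is a side of $C$, a string that meets $\inte(R)$ but does not lie in $\inte(R)$ must meet $C$, since it is connected.

Let $T$ be a spanning tree of $\calP$. For an edge $e\notin T$, let $C_e$ be the unique cycle of $T+e$. We use the following standard fact. The edges outside $T$ are dual to a spanning tree of the dual graph, and deleting the dual of $e$ splits this tree into the two sides of $C_e$.

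Finally, an \emph{$(h,\Delta)$-layering} of a set $S$ of strings is a partition of $S$ into possibly empty independent sets $L_1,\dots,L_h$ such that every string of $L_i$ has at most $\Delta$ neighbors in $L_{i+1}\cup\dots\cup L_h$. We call $i$ the \emph{layer} of such a string.

\section{The layered case}
\label{sec:layered}

Fix integers $h,\Delta\ge1$ and put $b=h(\Delta+1)$. In this section we compute an induced forest that is at least as heavy as every induced forest having an $(h,\Delta)$-layering. Section~\ref{sec:description} defines the dynamic program, Section~\ref{sec:correct} proves it correct, and Section~\ref{sec:impl} bounds its running time.

\subsection{Algorithm description}
\label{sec:description}

\paragraph{Routes.}
A vertex $x\neq o$ and a sequence $v_1,\dots,v_m$ of $1\le m\le h$ strings determine a walk as follows. The walk starts at $x$ in phase $1$. In phase $i$ it repeatedly applies $\step_{v_i}$. If $i<m$, it changes to phase $i+1$ as soon as it arrives at a vertex of $X_{v_{i+1}}$. It stops when it arrives at $o$. If this walk is a simple path, we call it a \emph{route}. The one-vertex path at $o$ is also a route.

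\paragraph{Pockets.}
Let $P$ and $Q$ be routes that start at adjacent vertices $x$ and $y$, and let $z$ be the first vertex of $P$ that is on $Q$. Suppose that the edge $xy$, the part of $P$ from $x$ to $z$, and the part of $Q$ from $y$ to $z$ form a cycle. For each side $R$ of this cycle, we call $\inte(R)$ a \emph{pocket}. The sets $\emptyset$ and $V(\calP)$ are also pockets.

\paragraph{Subproblems.}
A \emph{subproblem} is a triple $(U,B,\pi)$, where $U$ is a pocket, $B$ is a set of at most $2b$ strings that meet $U$ but do not lie in $U$, and $\pi$ is a partition of $B$. A set $I$ of strings is \emph{feasible} for $(U,B,\pi)$ if all its strings lie in $U$, the graph $G[I;B]$ is a forest, and the components of this forest induce the partition $\pi$ on $B$. The feasible sets for $(V(\calP),\emptyset,\emptyset)$ are exactly the induced forests of $G$.

A \emph{split} of $(U,B,\pi)$ is a tuple $(U_1,U_2,M,\pi_1,\pi_2)$ satisfying the following conditions.
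\begin{enumerate}
\item[(S1)] $U_1$ and $U_2$ are disjoint pockets, and both are proper subsets of $U$.
\item[(S2)] $M$ is a set of at most $3b$ strings. Each of them lies in $U$, but lies in neither $U_1$ nor $U_2$.
\item[(S3)] For $i=1,2$, the set $B_i$ of strings of $B\cup M$ that meet $U_i$ has size at most $2b$, and $\pi_i$ is a partition of $B_i$.
\item[(S4)] Let $J$ be obtained from $G[M;B]$ by adding, for each block of $\pi_1$ and each block of $\pi_2$, a new vertex adjacent to the members of that block. Then $J$ is a forest, and its components induce $\pi$ on $B$.
\end{enumerate}
By (S1)--(S3), both triples $(U_i,B_i,\pi_i)$ are subproblems. We define $f(\emptyset,\emptyset,\emptyset)=0$ and, for $U\ne\emptyset$,
\begin{equation}
\label{eq:rec}
f(U,B,\pi)=\max_{(U_1,U_2,M,\pi_1,\pi_2)}\bigl(w(M)+f(U_1,B_1,\pi_1)+f(U_2,B_2,\pi_2)\bigr).
\end{equation}
The maximum is over all splits, and it is $-\infty$ if there is none. By (S1), the recursion is well founded. The next lemma, proved in Section~\ref{sec:correct}, describes what it computes.

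\begin{lemma}
\label{lem:relation}
Let $W^*=f(V(\calP),\emptyset,\emptyset)$. Then $W^*\ge w(S)$ for every induced forest $S$ that has an $(h,\Delta)$-layering, and $G$ has an induced forest of weight $W^*$.
\end{lemma}

\subsection{Algorithm correctness: Proving Lemma~\ref{lem:relation}}
\label{sec:correct}

The \emph{forward} direction is the inequality $W^*\ge w(S)$, and the \emph{backward} direction is the existence of a forest of weight $W^*$. Both use the following gluing lemma.

\begin{lemma}
\label{lem:glue}
Suppose that $(U_1,U_2,M,\pi_1,\pi_2)$ satisfies (S1)--(S3) and that $I_i$ is feasible for $(U_i,B_i,\pi_i)$, for $i=1,2$. Let $I=M\cup I_1\cup I_2$. Then $G[I;B]$ is the edge-disjoint union of $G[M;B]$, $G[I_1;B_1]$, and $G[I_2;B_2]$. It is a forest if and only if $J$ is a forest, and the two graphs induce the same partition on $B$.
\end{lemma}

\begin{proof}
The sets $B$, $M$, $I_1$, and $I_2$ are pairwise disjoint. No edge joins $I_1$ to $I_2$, because $U_1\cap U_2=\emptyset$. A string of $B\cup M$ with a neighbor in $I_i$ meets $U_i$, so it belongs to $B_i$. This proves the first claim.

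We can therefore build $G[I;B]$ from $G[M;B]$ by adding the trees of $G[I_1;B_1]$ and $G[I_2;B_2]$ one at a time. A tree that avoids $B_i$ becomes a separate component. Any other tree shares with the current graph exactly the members of one block of $\pi_i$. Adding it creates a cycle if and only if two members of the block are already connected, and it merges the components of all members of the block. Adding a new vertex adjacent to the members of the block has the same two effects. The remaining claims follow.
\end{proof}

\subsubsection{The forward direction}

Let $S$ be an induced forest with an $(h,\Delta)$-layering. The split with $U_1=U_2=M=\emptyset$ shows that $W^*\ge0$, so we may assume that $S\ne\emptyset$.

Order the strings of $S$ by increasing layer, with ties broken arbitrarily. For a vertex $x\ne o$, let $\own(x)$ be the first string in this order among those $v\in S$ that minimize $\dist(x,v)$. This is the Voronoi partition of $S$, in which a vertex shared by several strings goes to the one of lowest layer. Let $T$ be the graph that joins each $x\neq o$ to its \emph{parent} $\step_{\own(x)}(x)$.

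\begin{lemma}
\label{lem:tree}
$T$ is a spanning tree of $\calP$. For every vertex $x$, the path $P_x$ from $x$ to $o$ in $T$ is a route, and at most $b$ strings of $S$ meet it.
\end{lemma}

\begin{proof}
Consider a vertex $x\neq o$ whose parent $y$ is not $o$. Let $v=\own(x)$ and $u=\own(y)$.

Suppose first that $x\notin X_v$. We have
\[
\dist(x,u)\le \dist(y,u)+1\le \dist(y,v)+1=\dist(x,v)\le\dist(x,u),
\]
so equality holds throughout. Hence $u$ and $v$ are tied both at $x$ and at $y$, and therefore $u=v$.

Suppose next that $x\in X_v$. Then $y\in X_v$, so $y\in X_u$ as well, and $u$ does not come after $v$ in the order. If $u\neq v$, then $u$ and $v$ are adjacent. Since layers are independent sets, the layer of $u$ is strictly lower than that of $v$.

Now follow parents from an arbitrary vertex $x\ne o$. While the owner is a fixed string $v$, we are applying $\step_v$, which cannot continue forever. Each change of owner strictly lowers the layer. Thus we reach $o$, and $T$ is a spanning tree. Moreover, the successive owners $v_1,\dots,v_m$ along $P_x$ satisfy $m\le h$.

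For $i<m$, the first vertex of $P_x$ owned by $v_{i+1}$ belongs to $X_{v_{i+1}}$. No vertex owned by $v_i$ belongs to $X_{v_{i+1}}$, since $v_{i+1}$ comes earlier in the order. Hence $P_x$ is the route determined by $x$ and $v_1,\dots,v_m$.

Finally, let $u\in S$ contain a vertex $y$ of $P_x$, and let $v_i=\own(y)$. Then $y\in X_{v_i}$. So either $u=v_i$, or $u$ is a neighbor of $v_i$ in a higher layer. This leaves at most $m(\Delta+1)\le b$ possibilities for $u$.
\end{proof}

Call a set $U\subseteq V(\calP)$ \emph{canonical} if it is $\emptyset$, or $V(\calP)$, or $\inte(R)$ for a side $R$ of a cycle $C_e$ with $e\notin T$. Define
\[
I(U)=\{v\in S: v\text{ lies in }U\},\qquad B(U)=\{v\in S\setminus I(U): v\text{ meets }U\}.
\]
Let $\pi(U)$ be the partition of $B(U)$ induced by the components of $G[I(U);B(U)]$. This graph is a forest, being a subgraph of $G[S]$.

If $e=xy$, then all vertices of $C_e$ are on $P_x\cup P_y$, and every string of $B(\inte(R))$ meets $C_e$. By Lemma~\ref{lem:tree}, it follows that every canonical set $U$ is a pocket and that $|B(U)|\le 2b$. Hence $(U,B(U),\pi(U))$ is a subproblem, and $I(U)$ is feasible for it. We say that $U$ is \emph{good} if
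\[
f(U,B(U),\pi(U))\ge w(I(U)).
\]
The empty set is good, and our aim is to show that $V(\calP)$ is good.

\begin{lemma}
\label{lem:step}
Let $U$ be canonical, and let $U_1,U_2\subseteq U$ be disjoint good canonical sets. If $M=I(U)\setminus(I(U_1)\cup I(U_2))$ has at most $3b$ strings, then $U$ is good.
\end{lemma}

\begin{proof}
There is nothing to prove if $U_1=U$ or $U_2=U$. Otherwise, consider the tuple $(U_1,U_2,M,\pi(U_1),\pi(U_2))$ for the subproblem $(U,B(U),\pi(U))$. It satisfies (S1) and (S2).

A string of $B(U)\cup M$ that meets $U_i$ does not lie in $U_i$, so it belongs to $B(U_i)$. Conversely, a string of $B(U_i)$ meets $U$ and lies in neither $U_1$ nor $U_2$, so it belongs to $B(U)\cup M$. Thus $B_i=B(U_i)$, and (S3) holds.

Since $I(U)=M\cup I(U_1)\cup I(U_2)$ is feasible for $(U,B(U),\pi(U))$, Lemma~\ref{lem:glue} gives (S4). The tuple is therefore a split, and~\eqref{eq:rec} yields
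\[
f(U,B(U),\pi(U))\ge w(M)+w(I(U_1))+w(I(U_2))=w(I(U)).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:good}
Every canonical set is good.
\end{lemma}

\begin{proof}
Let $R$ be a side of $C_e$, where $e=xy\notin T$. We show that $U=\inte(R)$ is good by induction on $|R|$.

Let $xyz$ be the face of $R$ incident to $e$, and put $e_1=xz$ and $e_2=zy$. If $e_i\in T$, let $R_i=\emptyset$. Otherwise, let $R_i$ be the side of $C_{e_i}$ that does not contain the face $xyz$. By the fact about dual trees in Section~\ref{sec:pre}, $R$ is the disjoint union of $R_1$, $R_2$, and this face. The sets $U_i=\inte(R_i)$ are thus disjoint subsets of $U$. Each is empty or is good by induction.

We claim that every string $v\in I(U)\setminus(I(U_1)\cup I(U_2))$ meets $P_x\cup P_y\cup P_z$.

Suppose that $v$ contains a vertex $q\in U\setminus(U_1\cup U_2)$. If $q\in\{x,y,z\}$, we are done. If not, all faces incident to $q$ are in $R_1\cup R_2$, and both $R_1$ and $R_2$ occur among them. Hence $q$ is on $C_{e_1}$, whose vertices are on $P_x\cup P_z$.

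If $v$ contains no such vertex, then it meets both $U_1$ and $U_2$. In particular it meets $U_1$ without lying in $U_1$, so again it meets $C_{e_1}$. This proves the claim.

By Lemma~\ref{lem:tree}, there are at most $3b$ such strings, and Lemma~\ref{lem:step} shows that $U$ is good.

It remains to consider $U=V(\calP)$. Take any edge $e\notin T$, and let $U_1$ and $U_2$ be the interiors of the two sides of $C_e$. Both are good. A string of $S$ that lies in neither of them meets $C_e$, so there are at most $2b$ such strings. Lemma~\ref{lem:step} applies once more.
\end{proof}

Since $I(V(\calP))=S$ and $B(V(\calP))=\emptyset$, Lemma~\ref{lem:good} gives $W^*\ge w(S)$.

\subsubsection{The backward direction}

\begin{lemma}
\label{lem:back}
If $f(U,B,\pi)$ is finite, then some feasible set for $(U,B,\pi)$ has weight $f(U,B,\pi)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. For $U=\emptyset$, take the empty set. Otherwise, take a split that attains the maximum in~\eqref{eq:rec}, and let $I_1$ and $I_2$ be the feasible sets provided by induction for its two subproblems. All strings of the disjoint union $M\cup I_1\cup I_2$ lie in $U$, and its weight is $f(U,B,\pi)$. It is feasible by (S4) and Lemma~\ref{lem:glue}.
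\end{proof}

Applying Lemma~\ref{lem:back} to $(V(\calP),\emptyset,\emptyset)$ completes the proof of Lemma~\ref{lem:relation}.

\subsection{Algorithm implementation}
\label{sec:impl}

The maps $\step_v$ are computed by breadth-first search. There are $n^{O(h)}N$ routes, and each can be traced in $O(hN)$ steps. Hence there are $n^{O(h)}N^2$ pockets, and each can be computed in polynomial time.

There are $n^{O(b)}$ choices for each of $B$ and $M$. A partition of $B$ is described by mapping each string to a representative of its block, so it has at most $n^{2b}$ choices. Consequently, the number of subproblems and the number of candidate splits of each subproblem are both $n^{O(b)}N^{O(1)}$.

Conditions (S1)--(S4) can be checked in polynomial time. We evaluate~\eqref{eq:rec} in order of increasing $|U|$ and store a best split of each subproblem. The proof of Lemma~\ref{lem:back} then recovers the forest. We have obtained the following.

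\begin{lemma}
\label{lem:layered}
Given a representation and integers $h,\Delta\ge1$, one can compute in $n^{O(h\Delta)}N^{O(1)}$ time an induced forest whose weight is at least that of every induced forest with an $(h,\Delta)$-layering.
\end{lemma}

\section{The general case}
\label{sec:general}

To apply Lemma~\ref{lem:layered} to arbitrary forests, we show that logarithmically many layers always suffice.

\begin{lemma}
\label{lem:layers}
Every induced forest with at most $k$ vertices has an $(h,2)$-layering with $h=\lfloor\log_{6/5}k\rfloor+1$.
\end{lemma}

\begin{proof}
In a forest with $m\ge1$ vertices, the degrees sum to less than $2m$. Hence more than $m/3$ vertices have degree at most two. As the forest is bipartite, more than $m/6$ of these vertices form an independent set. Make this set the next layer, delete it, and repeat. Each vertex has at most two neighbors in later layers. After $h$ rounds, at most $(5/6)^hk<1$ vertices remain.
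\end{proof}

\begin{theorem}
\label{thm:upper}
Let an outerstring graph with $n$ weighted vertices be given by a representation of size $N$. A maximum-weight induced forest, and hence a minimum-weight feedback vertex set, can be computed in $n^{O(\log n)}N^{O(1)}$ time. For any $k\geq2$, one can find an induced forest with $k$ vertices, or report that none exists, in $n^{O(\log k)}N^{O(1)}$ time.
\end{theorem}

\begin{proof}
For the first statement, run the algorithm of Lemma~\ref{lem:layered} with $\Delta=2$ and $h=\lfloor\log_{6/5}n\rfloor+1$. By Lemma~\ref{lem:layers}, its output is optimal. For the second, use unit weights and $h=\lfloor\log_{6/5}k\rfloor+1$. If an induced forest with $k$ vertices exists, the output has at least $k$ vertices, and any $k$ of them induce a forest.
\end{proof}

\section{The lower bound}
\label{sec:lower}

We now show that both exponents in Theorem~\ref{thm:upper} are optimal. We reduce from the \emph{multicolored clique problem}. Its input is a graph $H$ whose vertices are partitioned into nonempty classes $V_1,\dots,V_t$, with $t\geq2$. The question is whether $H$ has a clique with one vertex in each class. We use two known consequences of the ETH.
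\begin{enumerate}
\item[(E1)] There is no $2^{o(m)}$-time algorithm that decides whether a graph with $m$ vertices is $3$-colorable~\cite{IPZ}.
\item[(E2)] For no computable function $g$ can the multicolored clique problem be solved in $g(t)\,|V(H)|^{o(t)}$ time~\cite{CHKX}; see also~\cite[Chapter~14]{book}.
\end{enumerate}

\subsection{Defining the strings}

Let $K=2^t$. We call the integers $0,\dots,K-1$ \emph{nodes}. For a node $x>0$, let $s(x)$ be the largest power of two that divides $x$. The \emph{level} of $x$ is $\lambda(x)=t-\log_2s(x)\in\{1,\dots,t\}$, and its \emph{parent} is $p(x)=x-s(x)$. We put $\lambda(0)=0$. Since $\lambda(p(x))<\lambda(x)$, the pairs $\{x,p(x)\}$ form a tree $\mathcal T$ on the nodes. It is the binomial tree, and its maximum degree is $t$.

\paragraph{The skeleton.}
Start with the grid graph on the points $(c,r)$ with $0\le c<K$ and $0\le r\le t+1$, drawn with row $t+1$ at the bottom. The \emph{tail} of a node $x$ consists of the points $(x,r)$ with $r\ge\lambda(x)$. For $x>0$, the \emph{bar} of $x$ consists of the points $(c,\lambda(x))$ with $x-s(x)\le c<x+s(x)$. Let $R_x$ be the union of the tail and the bar, if any (see Figure~\ref{fig:skeleton}). The set $R_x$ is connected. It contains the point $(x,t+1)$, which is on the outer face and belongs to no other set $R_y$.

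\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.1cm,y=-0.75cm]
\draw[gray] (-0.5,4)--(7.5,4);
\draw[very thick] (0,0)--(0,4);
\foreach \x/\l/\a/\b/\c in {4/1/0/7/blue,2/2/0/3/red,6/2/4/7/red,1/3/0/1/teal,3/3/2/3/teal,5/3/4/5/teal,7/3/6/7/teal}{
  \draw[very thick,\c] (\x,\l)--(\x,4);
  \draw[very thick,\c] (\a-0.12,\l)--(\b,\l);
}
\foreach \a/\l in {3/2,1/3,3/3,5/3}{\draw[thick,dotted] (\a,\l)--(\a+0.88,\l);}
\foreach \x in {0,...,7}{\fill (\x,4) circle (2pt); \node[below] at (\x,4) {\footnotesize $\x$};}
\foreach \l in {1,2,3}{\node[left] at (-0.4,\l) {\footnotesize level $\l$};}
\end{tikzpicture}
\caption{\footnotesize The sets $R_x$ for $t=3$. The bar of a node meets the tail of its parent and no other foreign tail. The dotted segments are the edges $e_x$.}
\label{fig:skeleton}
\end{figure}

\begin{lemma}
\label{lem:skeleton}
For distinct nodes $x$ and $y$, the sets $R_x$ and $R_y$ intersect if and only if $x$ and $y$ are adjacent in $\mathcal T$.
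\end{lemma}

\begin{proof}
We may assume that $\lambda(y)\le\lambda(x)$, so that $x>0$. Let $s=s(x)$.

The two tails are in different columns. The bar of $y$ does not meet $R_x$: either it is in a row above all of $R_x$, or the two nodes have the same level, and the bars of one level are pairwise disjoint. So a common point must be on the tail of $y$ and the bar of $x$.

Such a point exists exactly when $x-s\le y<x+s$. Since $y$ is a multiple of $s$ other than $x$, this means $y=x-s=p(x)$.
\end{proof}

\paragraph{The strings.}
Let $V_0$ consist of a single dummy element. For each node $x$, we create a string $(x,a)$ for every $a\in V_{\lambda(x)}$, initially equal to $R_x$. We call these strings the \emph{options} of $x$. We also create a string $z_x$ that consists only of the point $(x,t+1)$. This point is the anchor of all the strings of $x$.

Now let $x>0$ be a node with $x+s<K$, where $s=s(x)$. Then $x+s$ is a node with $1\le\lambda(x+s)<\lambda(x)$, and $x+2s$ is the next node after $x$ on level $\lambda(x)$. Let $e_x$ be the grid edge from $(x+s-1,\lambda(x))$ to $(x+s,\lambda(x))$. Its left end is in $R_x$, and its right end is in both $R_{x+s}$ and $R_{x+2s}$. We declare the following pairs of options \emph{forbidden}:
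\begin{enumerate}
\item[(F1)] $(x,a)$ and $(x+2s,a')$, whenever $a\neq a'$;
\item[(F2)] $(x,a)$ and $(x+s,a')$, whenever $aa'$ is not an edge of $H$.
\end{enumerate}
For each forbidden pair, we add a new vertex adjacent to both ends of $e_x$, and we put this vertex into the two strings of the pair and no others. The new paths of length two are drawn parallel to $e_x$. Hence the graph remains plane, the strings remain connected, and the anchors remain on the outer face.

The resulting representation has $n\le K(|V(H)|+1)$ strings and $N=O(K(t+|V(H)|^2))$ vertices. It can be built in time polynomial in $K$ and $|V(H)|$.

\subsection{Correctness}

Let $Q_x$ consist of $z_x$ and the options of $x$. By Lemma~\ref{lem:skeleton}, the outerstring graph $G$ has exactly three kinds of edges:
\begin{itemize}
\item all edges inside each $Q_x$;
\item all edges between an option of $x$ and an option of $y$, when $xy$ is an edge of $\mathcal T$;
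\item the forbidden pairs.
\end{itemize}
The two nodes of a forbidden pair are never adjacent in $\mathcal T$. Indeed, they are $x$ and a node $y>x$ with $\lambda(y)\le\lambda(x)$. Such a $y$ is not a child of $x$, since children have larger level, and it is not the parent of $x$, since $p(x)<x$.

\begin{lemma}
\label{lem:reduction}
If $H$ has a multicolored clique, then $G$ has an induced tree with $2K$ vertices and maximum degree at most $t+1$. If $G$ has an induced forest with at least $2K$ vertices, then $H$ has a multicolored clique.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_t$ be a clique with $u_j\in V_j$, and let $u_0$ be the dummy element. For each node $x$, select $z_x$ and the option $(x,u_{\lambda(x)})$. No forbidden pair is selected. So the selected strings induce a copy of $\mathcal T$ with one leaf attached to each node, as required.

Conversely, let $S$ be an induced forest with $|S|\ge2K$. The $K$ cliques $Q_x$ partition the strings, and $S$ has at most two strings in each. Hence it has exactly two in each, and in particular at least one option of every node.

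If $S$ contained two options of $x$, these would form a triangle with a selected option of a neighbor of $x$ in $\mathcal T$. Thus $S$ consists of $z_x$ and exactly one option $(x,a_x)$ for each $x$. The edges of the first two kinds then form a spanning tree of $G[S]$. A forbidden pair in $S$ would be an additional edge and would close a cycle, so there is none.

By (F1), all nodes $x$ of level $j\ge1$ have the same value $a_x$. Call it $u_j$. For $1\le i<j\le t$, let $x=2^{t-i}-2^{t-j}$. This node has level $j$, and $x+s(x)=2^{t-i}$ has level $i$. By (F2), $u_iu_j$ is an edge of $H$. Therefore $u_1,\dots,u_t$ is a multicolored clique.
\end{proof}

\begin{theorem}
\label{thm:lower}
Assume the ETH. Given an unweighted outerstring graph with $n$ vertices and a representation of size $N$, a minimum feedback vertex set cannot be computed in $(n+N)^{o(\log n)}$ time. Moreover, for no computable function $g$ can the existence of an induced forest with $k$ vertices be decided in $g(k)\,(n+N)^{o(\log k)}$ time.
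\end{theorem}

\begin{proof}
For the first statement, take an instance of $3$-coloring with $m\geq 2$ vertices. Divide the vertices into $t=\lceil\sqrt m\,\rceil$ groups of at most $t$ vertices each. Let $V_j$ be the set of proper $3$-colorings of the $j$th group. If some $V_j$ is empty, the answer is negative. Otherwise, join two colorings of different groups in $H$ when their union is proper.

The input is $3$-colorable if and only if $H$ has a multicolored clique. By Lemma~\ref{lem:reduction}, this holds if and only if $G$ has a feedback vertex set of size at most $n-2K$. Since $|V(H)|\le t\,3^t$, we have $n+N=2^{O(\sqrt m)}$. An $(n+N)^{o(\log n)}$-time algorithm would therefore decide $3$-colorability in $2^{o(m)}$ time, contradicting (E1).

For the second statement, apply the construction to an arbitrary multicolored clique instance and put $k=2K=2^{t+1}$. Here $n+N\le 2^{O(t)}|V(H)|^2$. An algorithm with the stated running time would solve the instance in $g'(t)\,|V(H)|^{o(t)}$ time for a computable function $g'$, contradicting (E2).
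\end{proof}

\section{The longest induced path problem}
\label{sec:path}

The trees in Lemma~\ref{lem:reduction} have vertices of logarithmic degree. This is necessary, as the problem becomes polynomial when the degree of the solution is bounded.

\begin{theorem}
\label{thm:degree}
Given a representation and an integer $\Delta\ge1$, a maximum-weight induced forest of maximum degree at most $\Delta$ can be computed in $n^{O(\Delta)}N^{O(1)}$ time. The same holds for induced trees. Under the ETH, neither problem can be solved in $g(\Delta)\,(n+N)^{o(\Delta)}$ time for any computable function $g$.
\end{theorem}

\begin{proof}
The two color classes of a forest of maximum degree at most $\Delta$ form a $(2,\Delta)$-layering. We therefore use the dynamic program of Section~\ref{sec:layered} with $h=2$, and add two labels to each subproblem: a function $d\colon B\to\{0,\dots,\Delta\}$ and an integer $c\in\{0,\dots,n\}$. A feasible set $I$ must now also satisfy three conditions:
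\begin{itemize}
\item each string of $I$ has degree at most $\Delta$ in $G[I;B]$;
\item each $v\in B$ has degree $d(v)$ in $G[I;B]$;
\item exactly $c$ components of $G[I;B]$ avoid $B$.
\end{itemize}
For $U=\emptyset$, the value is $0$ if $c=0$ and $-\infty$ otherwise.

A split now also specifies labels $(d_i,c_i)$ for its two subproblems. For $v\in B\cup M$, let $\delta(v)$ be the degree of $v$ in $G[M;B]$ plus $d_1(v)+d_2(v)$, where $d_i(v)=0$ for $v\notin B_i$. We require that $\delta(v)\le\Delta$ for $v\in M$, that $\delta(v)=d(v)$ for $v\in B$, and that $c-c_1-c_2$ is the number of components of $J$ that avoid $B$.

Let $I=M\cup I_1\cup I_2$ be as in Lemma~\ref{lem:glue}. By the edge partition in that lemma, $\delta(v)$ is the degree of $v\in B\cup M$ in $G[I;B]$, and each string of $I_i$ has the same degree in $G[I;B]$ as in $G[I_i;B_i]$. By its proof, the components of $G[I;B]$ that avoid $B$ correspond to the components of $J$ that avoid $B$, together with the components of each $G[I_i;B_i]$ that avoid $B_i$. Hence the new requirements on a split hold exactly when $I$ satisfies the three new conditions.

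Both directions of Section~\ref{sec:correct} now carry over, where in the forward direction each canonical set $U$ receives the labels determined by $G[I(U);B(U)]$. For forests, we return the best value for $U=V(\calP)$ over all $c$. For trees, we take $c=1$. We may assume that $\Delta<n$, so the labels multiply the running time by $n^{O(\Delta)}$.

The lower bound follows from Lemma~\ref{lem:reduction} and (E2), with unit weights and $\Delta=t+1$.
\end{proof}

An induced path is an induced tree of maximum degree at most two, so we obtain the following.

\begin{corollary}
Given a representation of an outerstring graph, a longest induced path, and more generally an induced path of maximum weight, can be computed in polynomial time.
\end{corollary}

\end{document}
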